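\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\src}{\mathsf{f}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Blowups in the planar parabolic Signorini problem]{Uniqueness of blowups at non-integer frequencies in the planar parabolic Signorini problem}
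\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study blowups for the parabolic Signorini problem in two space dimensions, with a smooth thin obstacle. Their uniqueness was known at frequency $3/2$ and at integer frequencies. We prove it at every point of non-integer frequency less than $5$. At any non-integer frequency, we prove it as soon as one blowup is regular on the final time slice away from the origin; this covers all the time-independent profiles of frequency $2m-1/2$. As a consequence, the blowup is unique at all but countably many free boundary points of finite order. We also show that the set of possible frequencies is countable. The proofs combine Weiss-type monotonicity formulas in self-similar coordinates with a Kurdyka--\L ojasiewicz inequality.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The parabolic Signorini problem}
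Let $\R^2_+=\{x_2>0\}$, $Q_r^+=(B_r\cap\R^2_+)\times(-r^2,0]$, and $Q_r'=(B_r\cap\{x_2=0\})\times(-r^2,0]$ (\emph{the thin space}). We consider solutions of
\begin{equation}\label{eq:sig}
\begin{aligned}
\pa_tu-\Delta u=\src&\quad\text{in }Q_1^+,\\
u\ge0,\quad \pa_2u\le0,\quad u\,\pa_2u=0&\quad\text{on }Q_1',
\end{aligned}
\end{equation}
where $\src$ is smooth and vanishes to infinite order on $Q_1'$. The \emph{free boundary} is the relative boundary of $\{u>0\}\cap Q_1'$ in $Q_1'$. The case $\src=0$ is that of the zero thin obstacle. A smooth thin obstacle $\psi(x_1,t)$ reduces to \eqref{eq:sig} if one subtracts a smooth function whose Taylor series in $x_2$ is $\sum_jx_2^{2j}(\pa_t-\pa_1^2)^j\psi/(2j)!$.

We say that $z_0=(x_0,t_0)\in Q_1'$ has \emph{finite order} if $\sup_{z_0+Q_r^+}|u|$ fails to be $O(r^\ell)$ for some $\ell$. For a radial cutoff function $\zeta\ge0$, equal to $1$ near $x_0$, the \emph{Almgren rescalings} at such a point are
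\begin{gather*}
u_{z_0,r}(x,t)=\frac{u(x_0+rx,t_0+r^2t)}{\mathcal H(r)^{1/2}},\\
\mathcal H(r)=\int_{\R^2_+}(\zeta u)^2(x_0+ry,t_0-r^2/2)\,e^{-|y|^2/2}\,dy.
\end{gather*}
Their limits along sequences $r_i\to0$ are the \emph{blowups} at $z_0$. Each blowup is a nonzero solution with $\src=0$ in $\R^2_+\times(-\infty,0]$, has polynomial growth, and satisfies $u_0(rx,r^2t)=r^\ka u_0(x,t)$. We refer to such functions as \emph{$\ka$-homogeneous solutions}. The number $\ka$ depends only on $z_0$ and is called its \emph{frequency}.

\subsection{Frequencies and uniqueness of blowups}
The fine description of the free boundary depends on two questions:
\begin{enumerate}[label=$\circ$]
\item which values the frequency can take,
\item whether the blowup is independent of the sequence $r_i$.
\end{enumerate}

Danielli, Garofalo, Petrosyan and To \cite{DGPT} extended Poon's frequency formula \cite{Poon} to the Signorini problem. They showed that $\ka=3/2$ or $\ka\ge2$ at free boundary points, and they analyzed the points of frequency $3/2$ and of even frequency. Shi \cite{Shi} obtained uniqueness with rates of convergence in these two cases by means of epiperimetric inequalities. Colombo \cite{Col} excluded the frequencies in $(2,3)$, and Carducci, Colombo and Torres-Latorre \cite{CCT} recently proved uniqueness at odd frequencies. These results hold in all dimensions. To our knowledge, uniqueness was not known at any other frequency even in the plane, nor was it known whether the frequencies can fill an interval.

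For the elliptic problem, uniqueness holds at almost every free boundary point \cite{CSV21}, and Savin and Yu \cite{SY} treated the half-space profiles of frequency $7/2$ in $\R^3$. Franceschini and Savin \cite{FS} excluded the intervals $(2m,2m+1)$ and found frequencies in $\R^3$ that do not occur in $\R^2$.

The planar parabolic problem is much richer than the planar elliptic one, since homogeneous solutions may depend on time and come in continuous families. For instance, with $z=x_1+ix_2$,
\begin{equation}\label{eq:example}
\Re z^{7/2}-\beta(|x|^2+10t)\Re z^{3/2},\qquad0\le\beta\le1,
\end{equation}
are all $7/2$-homogeneous solutions. No classification is available at non-integer frequencies above $3$, and we will not need one.

\subsection{Main results}
Our first result has no assumption on the blowups.

\begin{maintheorem}[Frequencies below five]\label{main:low}
Let $u$ solve \eqref{eq:sig}, and let $z_0\in Q_1'$ have non-integer frequency $\ka<5$. Then the blowup at $z_0$ is unique.
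\end{maintheorem}

The new range is $3<\ka<4$. Together with the results of \cite{DGPT,CCT} at integer frequencies, this gives uniqueness at every free boundary point with $\ka\le5$.

\begin{maintheorem}[Countability of frequencies]\label{main:count}
The set of $\ka$ for which there is a $\ka$-homogeneous solution is countable. In $\{t<0\}$, the free boundary of each such solution consists of finitely many arcs $x_1=a\sqrt{-2t}$.
\end{maintheorem}

\begin{definition}
A homogeneous solution $u_0$ is \emph{regular at the final time} if $|u_0|+|\pa_2u_0|>0$ at the two points $(x,t)=(\pm e_1,0)$.
\end{definition}

This condition plays the role of the asymptotically conical assumption in the work of Chodosh and Schulze \cite{CS} on mean curvature flow. It allows arbitrarily degenerate free boundary points in $\{t<0\}$. It holds for every time-independent homogeneous solution, in particular for $\Re z^{2m-1/2}$, and for \eqref{eq:example} with $\beta<1$.

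\begin{maintheorem}[Uniqueness at arbitrary frequency]\label{main:reg}
Let $u$ solve \eqref{eq:sig}, and let $z_0\in Q_1'$ have finite order and non-integer frequency $\ka$. Suppose that one blowup $u_0$ at $z_0$ is regular at the final time. Then there is $c>0$ such that
\[
r^{-\ka}u(x_0+rx,t_0+r^2t)\to c\,u_0(x,t)\quad\text{as }r\to0,
\]
locally uniformly in $\overline{\R^2_+}\times(-\infty,0]$, together with the spatial gradients. In particular, the blowup is unique.
\end{maintheorem}

\begin{maintheorem}[Size of the exceptional set]\label{main:exc}
Let $u$ solve \eqref{eq:sig}. At all but countably many points of finite order and non-integer frequency, the conclusion of Theorem~\ref{main:reg} holds with a time-independent $u_0$.
\end{maintheorem}

Combined with \cite{DGPT,CCT}, Theorem~\ref{main:exc} shows that the blowup is unique at all but countably many free boundary points of finite order. We do not obtain uniqueness at every point. The case left open is that of a non-integer $\ka>5$ at which no blowup is regular at the final time. We also do not prove that the set of frequencies is discrete.

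We work in the self-similar coordinates used by Shi \cite{Shi}. As in Jeon and Petrosyan \cite{JP}, we control the frequency through a one-parameter family of Weiss energies with an additive error term. Uniqueness is then reduced to a gradient inequality, following Simon \cite{Sim}; see \cite{CSV20} for this method in the setting of variational inequalities. For Theorem~\ref{main:low}, we show that two distinct blowups would produce enough homogeneous solutions to give integrability in the sense of Allard and Almgren \cite{AA}. A similar dichotomy underlies the convergence theorem of Hale and Raugel \cite{HR}. For Theorems~\ref{main:count} and~\ref{main:reg}, we regard homogeneous solutions as critical points with respect to the endpoints of their contact sets, as Taubes and Wu \cite{TW} do for two-valued eigenfunctions on the sphere. The main step is to show that the energy remains definable in an o-minimal structure when endpoints collide.

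\subsubsection{Proofs of Theorems~\ref{main:low}--\ref{main:exc}}
The main theorems are obtained as follows.
\begin{enumerate}[label=$\circ$]
\item Theorem~\ref{main:low} is Theorem~\ref{thm:low}.
\item Theorem~\ref{main:count} combines Proposition~\ref{prop:finite} and Theorem~\ref{thm:count}.
\item Theorem~\ref{main:reg} follows from Theorem~\ref{thm:KL}, Proposition~\ref{prop:crit} and Theorem~\ref{thm:almgren}.
\item Theorem~\ref{main:exc} follows from Theorem~\ref{main:reg} and Proposition~\ref{prop:static}.
\end{enumerate}

\section{Notation and Preliminaries}

\subsection{Notation}
We write $\|(x,t)\|=(|x|^2+|t|)^{1/2}$, $d\gamma=e^{-|y|^2/2}dy$, $\cL=\Delta-y\cdot\nabla$, and
\begin{align*}
H&=L^2(\R^2_+,\gamma),\quad\text{with product $(\cdot,\cdot)$ and norm $\|\cdot\|$},\\
V&=\{v\in H:\nabla v\in H\},\qquad V_0=\{v\in V:v(\cdot,0)=0\},\\
K&=\{v\in V:v(\cdot,0)\ge0\},\\
W_\la(v,\phi)&=\int_{\R^2_+}(\nabla v\cdot\nabla\phi-\la v\phi)\,d\gamma,\qquad W_\la(v)=W_\la(v,v).
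\end{align*}
For $\tilde v=e^{-|y|^2/4}v$, integration by parts gives
\begin{equation}\label{eq:conj}
W_\la(v)=\int_{\R^2_+}|\nabla\tilde v|^2+\bigl(|y|^2/4-1-\la\bigr)\tilde v^2\,dy.
\end{equation}
In particular, $V$ embeds compactly in $H$. The eigenfunctions of $W_0$ on $V$ and on $V_0$ are Hermite polynomials, and all the eigenvalues are integers.

We call $g\in H$ a \emph{$\la$-residual} of $v\in K$ if
\begin{equation}\label{eq:res}
W_\la(v,\phi-v)\ge(g,\phi-v)\quad\text{for all }\phi\in K.
\end{equation}
Taking $\phi=0$ and $\phi=2v$ gives $W_\la(v)=(g,v)$. We denote by $\cP_\ka$ the cone of all $p\in K$ with $\ka$-residual zero, and call its elements \emph{profiles}. When $\ka$ is understood, we set
\[
u_v(x,t)=(-2t)^{\ka/2}v\bigl(x/\sqrt{-2t}\bigr),\qquad\Gamma(v)=\pa\{y_1\in\R:v(y_1,0)>0\}.
\]
A nonzero profile that depends only on $y_2$ is a Neumann or Dirichlet eigenfunction. Hence
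\begin{equation}\label{eq:1d}
0\ne p\in\cP_\ka,\quad\pa_1p\equiv0\quad\Longrightarrow\quad\ka\in\Z.
\end{equation}

\subsection{Preliminaries}
We use the following regularity result; see \cite{AU,DGPT}.

\begin{theorem}\label{thm:reg}
A weak solution of \eqref{eq:sig} with any bounded $\src$ is locally in $W^{2,1}_2$ up to the thin space, and for some $\alpha>0$
\[
\|u\|_{C^{\alpha,\alpha/2}(Q^+_{1/2})}+\|\nabla u\|_{C^{\alpha,\alpha/2}(Q^+_{1/2})}\le C\bigl(\|u\|_{L^2(Q_1^+)}+\|\src\|_{L^\infty(Q_1^+)}\bigr).
\]
\end{theorem}

The $L^2$ norm on the right comes from the usual interpolation argument, since the even extension of $|u|$ satisfies $(\pa_t-\Delta)|u|\le|\src|$.

If $v$ has $\ka$-residual $g$, then $u_v$ is a weak solution in $\{t<0\}$ with right-hand side $(-2t)^{\ka/2-1}g(x/\sqrt{-2t})$. Thus, if $g$ is bounded, $v$ is locally $C^{1,\alpha}$ in $\overline{\R^2_+}$, with bounds in terms of $\|v\|+\|g\|_\infty$. Moreover, $v=|\nabla v|=0$ on $\Gamma(v)$.

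\begin{lemma}\label{lem:growth}
Let $\ka\ge0$ and $R\ge R_0(\ka)$. If $v_1,v_2\in K$ have bounded $\ka$-residuals supported in $B_R$, then
\[
|v_1-v_2|(y)\le2(|y|/R)^\ka\sup_{|y'|=R}|v_1-v_2|(y')\quad\text{for }|y|\ge R.
\]
\end{lemma}

\begin{proof}
For large $R$, the function $b=|y|^\ka-|y|^{\ka-1}$ satisfies
\[
(\cL+\ka)b\le\ka^2|y|^{\ka-2}-|y|^{\ka-1}\le0\quad\text{in }\{|y|>R\}.
\]
Choose $M\ge0$ so that $Mb=\sup_{|y|=R}|v_1-v_2|$ on $\{|y|=R\}$. Let $\eta=(v_1-v_2-Mb)^+$ in $\{|y|>R\}$, and $\eta=0$ elsewhere. Both $v_1-\eta$ and $v_2+\eta$ lie in $K$, so $W_\ka(v_1-v_2,\eta)\le0$. Since $W_\ka(b,\eta)\ge0$, we get $W_\ka(\eta)\le0$. If $R^2>4(1+\ka)$, then \eqref{eq:conj} forces $\eta=0$. It remains to exchange $v_1$ and $v_2$.
\end{proof}

Taking $v_2=0$, we see that $|u_p(z)|\le C\|z\|^\ka$ for $p\in\cP_\ka$. By Theorem~\ref{thm:reg}, $u_p$ and $\nabla u_p$ extend continuously to $t=0$ and have polynomial growth. The $\ka$-homogeneous solutions are therefore exactly the functions $u_p$ with $0\ne p\in\cP_\ka$.

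The next lemma is the chain rule \cite[Lemme~3.3]{Bre}, applied to the convex functional equal to $W_0/2$ on $K$ and to $+\infty$ elsewhere.

\begin{lemma}\label{lem:chain}
Let $v\in W^{1,2}(I;H)$ and $g\in L^2(I;H)$ on a bounded interval $I$. If $g(\tau)$ is a $\la$-residual of $v(\tau)$ for a.e.\ $\tau$, then $W_\la(v(\tau))$ is absolutely continuous, with derivative $2(g,v')$.
\end{lemma}

Throughout, \emph{definable} means definable in the structure $\R_{\mathrm{an},\exp}$, generated by the exponential and by the restrictions of real analytic functions to compact boxes. This structure is o-minimal \cite{DM}. We use the standard consequences \cite{vdD}: definable sets admit finite decompositions into connected cells, derivatives of definable functions are definable, and definable functions of one variable are piecewise monotone.

We call $\vp$ \emph{desingularizing} if it is continuous, increasing and concave on some $[0,\e)$, of class $C^1$ on $(0,\e)$, and $\vp(0)=0$.

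\begin{theorem}[Kurdyka \cite{Kur}]\label{thm:kur}
Let $F$ be a definable $C^1$ function on a ball. There are $\e>0$ and a desingularizing function $\vp_0$ such that $\vp_0'(F)|\nabla F|\ge1$ on $\{0<F<\e\}$.
\end{theorem}

The function in \cite{Kur} is definable, so it is concave or convex near $0$. In the second case it can be replaced by a linear one.

\section{Weiss- and Almgren-type monotonicity formulas}\label{sec:mono}
In this section we put the monotonicity formulas in the form that we need, and we reduce uniqueness to an inequality at a single profile. The existence and homogeneity of blowups are due to \cite{DGPT}; we include the short proofs in our normalization.

Fix a point $z_0\in Q_1'$ of finite order, and for large $\tau$ let
\[
U(y,\tau)=U_{z_0}(y,\tau)=(\zeta u)\bigl(x_0+e^{-\tau}y,\ t_0-e^{-2\tau}/2\bigr),\qquad f=U'-\cL U,
\]
where the prime denotes $\pa_\tau$. Thus $\mathcal H(e^{-\tau})=\|U(\tau)\|^2$. Since $\zeta$ is radial, $\zeta u$ satisfies the Signorini conditions, so $f-U'$ is a $0$-residual of $U$ for a.e.\ $\tau$. The function $(\pa_t-\Delta)(\zeta u)$ is bounded and vanishes to infinite order at $x_0$. Therefore
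\begin{equation}\label{eq:f}
\|f(\tau)\|\le C_\ell e^{-\ell\tau}\quad\text{for every }\ell.
\end{equation}
We can bound the even extension of $|\zeta u|$ by the heat potential of its values at time $t_0-r^2/2$ and of $|(\pa_t-\Delta)(\zeta u)|$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:sup}
\sup_{z_0+Q^+_{r/2}}|u|\le C\|U(\tau)\|+C_\ell r^\ell,\qquad r=e^{-\tau}.
\end{equation}

\begin{lemma}[Weiss-type monotonicity formula]\label{lem:weiss}
For every $\la>0$, the function
\[
\mathcal W_\la(\tau)=W_\la\bigl(e^{\la\tau}U(\tau)\bigr)+\int_\tau^\infty e^{2\la s}\|f(s)\|^2\,ds
\]
is nonincreasing. Moreover, $\|U(\tau)\|\ge ce^{-\la\tau}$ for some $c,\la>0$ and all large $\tau$.
\end{lemma}

\begin{proof}
Let $v=e^{\la\tau}U$ and $f_\la=e^{\la\tau}f$. Then $f_\la-v'$ is a $\la$-residual of $v$, and Lemma~\ref{lem:chain} gives $\mathcal W_\la'=-\|v'\|^2-\|f_\la-v'\|^2$.

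By \eqref{eq:sup} and the finite order of $z_0$, we can choose $\la$ for which $\|v\|$ is unbounded. If $\mathcal W_\la$ were nonnegative for all $\tau$, we would have
\[
\tfrac12(\|v\|^2)'=(f_\la,v)-W_\la(v)\le\|f_\la\|\|v\|+\int_\tau^\infty\|f_\la\|^2,
\]
and $\|v\|$ would be bounded by \eqref{eq:f}. Hence $\la\|v\|^2\ge-\mathcal W_\la\ge c>0$ for large $\tau$.
\end{proof}

We now normalize, setting
\begin{gather*}
w=U/\|U\|,\qquad N=W_0(w),\qquad\hat f=f/\|U\|,\\
g=\hat f-U'/\|U\|-Nw,\qquad h=\hat f-(\hat f,w)w.
\end{gather*}
By Lemma~\ref{lem:weiss}, $\hat f$ and $h$ decay faster than any exponential. The function $g+Nw$ is a $0$-residual of $w$, so $(g,w)=0$. It follows that
\begin{equation}\label{eq:log}
w'=h-g,\qquad(\log\|U\|)'=-N+(\hat f,w).
\end{equation}

\begin{theorem}[Almgren-type monotonicity formula]\label{thm:almgren}
For a.e.\ large $\tau$,
\begin{equation}\label{eq:almgren}
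\frac d{d\tau}\Bigl(N+\int_\tau^\infty\|h\|^2\Bigr)=-\|g\|^2-\|w'\|^2.
\end{equation}
In particular, $\ka=\lim_{\tau\to\infty}N(\tau)$ exists. The set $\Omega$ of limit points of $w(\tau)$ in $H$ is a nonempty, compact and connected subset of $\cP_\ka$. If $w(\tau_i)\to p$ and $r_i=e^{-\tau_i}$, then $u_{z_0,r_i}\to u_p$ locally uniformly in $\overline{\R^2_+}\times(-\infty,0]$, together with the spatial gradients.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:chain} gives $N'=2(g+Nw,w')=2(g,w')$. Since $h=g+w'$, this is \eqref{eq:almgren}. The curve $w$ is continuous in $H$ and bounded in $V$, so $\Omega$ is nonempty, compact and connected.

Let $w(\tau_i)\to p$. As $\|w'\|$ and $\|g\|$ are square integrable, $w(\tau_i+s)\to p$ locally uniformly in $s$, and $g(\tau_i+s_i)\to0$ for some $s_i\in[0,1]$. Passing to the weak limit in \eqref{eq:res} at the times $\tau_i+s_i$, we get $p\in\cP_\ka$. By \eqref{eq:log}, $U(\tau_i+s)/\|U(\tau_i)\|\to e^{-\ka s}p$. From \eqref{eq:log} and \eqref{eq:sup} we also obtain, for small $r$,
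\begin{equation}\label{eq:poly}
|u_{z_0,r}(x,t)|\le C(1+\|(x,t)\|)^{\ka+1},\qquad t\le0,
\end{equation}
as long as $(x_0+rx,t_0+r^2t)$ stays in a fixed compact subset of $Q_1^+\cup Q_1'$. Theorem~\ref{thm:reg} now gives the stated convergence.
\end{proof}

\begin{remark}\label{rem:global}
If $u$ is itself a homogeneous solution, we can take $\zeta\equiv1$ at any center $z_0$ in the thin space with $t_0\le0$. Then $f=0$ and $U(\tau)\ne0$ for all $\tau\in\R$. Theorem~\ref{thm:almgren} remains valid, and \eqref{eq:log}, \eqref{eq:almgren} hold on all of $\R$.
\end{remark}

\begin{definition}\label{def:KL}
A profile $p\in\cP_\ka$ with $\|p\|=1$ satisfies the \emph{gradient inequality} if there are $\e>0$ and a desingularizing function $\vp$ such that
\[
\vp'(W_\ka(v))\,\|\tilde g\|\ge1
\]
whenever $v\in K$ has $\ka$-residual $\tilde g$, $\|v-p\|<\e$ and $0<W_\ka(v)<\e$.
\end{definition}

\begin{proposition}\label{prop:crit}
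If some $p\in\Omega$ satisfies the gradient inequality, then $\Omega=\{p\}$, and $e^{\ka\tau}\|U(\tau)\|$ has a finite positive limit.
\end{proposition}

\begin{proof}
Adding $2\sqrt s$ to $\vp$, we may assume that $\vp'(s)\ge s^{-1/2}$. Let
\begin{gather*}
W=N-\ka=W_\ka(w),\qquad E=W+\int_\tau^\infty\|h\|^2+e^{-2\tau},\\
S=\bigl(\|g\|^2+\|w'\|^2+2e^{-2\tau}\bigr)^{1/2}.
\end{gather*}
Then $E>0$, $E\to0$ and $E'=-S^2$. For large $\tau$ we have $0\le E-W\le2e^{-2\tau}$.

We claim that $\vp'(E/2)S\ge1/2$ for a.e.\ large $\tau$ with $\|w-p\|<\e$. If $W<E/2$, then $E/2\le2e^{-2\tau}\le S^2$, and the claim follows from $\vp'(s)\ge s^{-1/2}$. If $W\ge E/2$, we use that $g+Ww$ is a $\ka$-residual of $w$. By concavity,
\[
1\le\vp'(W)(\|g\|+W)\le\vp'(E/2)S+\vp(W),
\]
and $\vp(W)\le1/2$ for large $\tau$. This proves the claim.

Consequently,
\[
\|w'\|\le S\le-4\frac d{d\tau}\vp(E/2)\quad\text{while }\|w-p\|<\e.
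\]
Start at a large time at which $\|w-p\|<\e/2$ and $4\vp(E/2)<\e/2$. Then $w$ never leaves the ball of radius $\e$ around $p$, and $S$ is integrable. Thus $w$ converges, necessarily to $p$. Finally, $E/2\le\vp(E/2)/\vp'(E/2)\le S$ for large $\tau$. Hence $N-\ka$ is integrable, and the last assertion follows from \eqref{eq:log}.
\end{proof}

\section{Frequencies below five}
Here we show that a profile of frequency in $(2m-1,2m)$ is determined by $m$ moments of its trace, and we deduce Theorem~\ref{main:low}.

For $\mu\notin\Z$, let $\omega_\mu$ be the unique solution of $\omega''-s\omega'+\mu\omega=0$ on $(0,\infty)$ that has finite Gaussian energy and satisfies $\omega_\mu(0)=1$. It is a multiple of $e^{s^2/4}D_\mu(s)$, where $D_\mu$ is the parabolic cylinder function. The classical values of $D_\mu(0)$ and $D_\mu'(0)$ give
\[
\sigma(\mu):=\int_0^\infty(\omega_\mu'^2-\mu\omega_\mu^2)e^{-s^2/2}ds=-\omega_\mu'(0)=\sqrt2\,\frac{\Gamma((1-\mu)/2)}{\Gamma(-\mu/2)},
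\]
with Euler's Gamma function on the right. Hence $\sigma(\mu)<0$ if $\mu\in(2j,2j+1)$ for an integer $j\ge0$, and $\sigma(\mu)>0$ otherwise.

The next lemma is the gap argument of \cite{FS,Col}.

\begin{lemma}\label{lem:gap}
If $\ka\in(2j,2j+1)$ for an integer $j\ge0$, then $\cP_\ka=\{0\}$.
\end{lemma}

\begin{proof}
Let $p\in\cP_\ka$. Since $\omega_\ka(y_2)\in K$,
\[
0\le W_\ka(p,\omega_\ka)=\sigma(\ka)\int_\R p(y_1,0)e^{-y_1^2/2}dy_1.
\]
As $\sigma(\ka)<0$, we get $p\in V_0$. But $\ka$ is not an eigenvalue on $V_0$, so $p=0$.
\end{proof}

Let $\mathsf h_k$ be the orthonormal Hermite polynomials for the weight $e^{-y_1^2/2}$, and let $c_k(v)$ be the coefficients of $v(\cdot,0)$ in this basis. For $\ka\in(2m-1,2m)$ we set
\[
\pi v=(c_1(v),c_3(v),\dots,c_{2m-1}(v))\in\R^m.
\]
The indices that appear here are exactly those with $\sigma(\ka-k)<0$.

\begin{lemma}\label{lem:inj}
Let $\ka\in(2m-1,2m)$ and $q\in\cP_\ka$. If $v\in K$ has $\ka$-residual $g$ and $\pi v=\pi q$, then
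\[
\|v-q\|_V\le C\|g\|,\qquad W_\ka(v)\le C\|g\|^2,\qquad C=C(\ka).
\]
In particular, $\pi$ is injective on $\cP_\ka$.
\end{lemma}

\begin{proof}
Let $\eta=v-q$. By \eqref{eq:res}, $W_\ka(\eta)\le(g,\eta)$, and $W_\ka(\eta,\phi)=(g,\phi)$ for all $\phi\in V_0$. Since $\ka\notin\Z$, the latter equation has a solution $\eta_0\in V_0$ with $\|\eta_0\|_V\le C\|g\|$. The function $\eta_1=\eta-\eta_0$ is $W_\ka$-orthogonal to $V_0$. Therefore
\[
W_\ka(\eta_1)=W_\ka(\eta)-(g,\eta_0)\le(g,\eta_1),\qquad\eta_1=\sum_kc_k(\eta)\,\mathsf h_k(y_1)\,\omega_{\ka-k}(y_2).
\]
The terms of this sum are orthogonal both in $V$ and for $W_\ka$. For $k\ge2m$, the form $W_\ka$ controls the squared $V$-norm of the $k$-th term uniformly, because $k-\ka\ge c(1+k)$. For each of the finitely many remaining $k$, either $c_k(\eta)=0$ or $\sigma(\ka-k)>0$. Hence $W_\ka(\eta_1)\ge c\|\eta_1\|_V^2$, and the first estimate follows. Since $W_\ka(q)=0$, we also have
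\[
W_\ka(v)=2W_\ka(v,\eta)-W_\ka(\eta)\le2(g,\eta)+\ka\|\eta\|^2\le C\|g\|^2.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:low}
If $\ka<5$ and $\ka\notin\Z$, then $\Omega$ is a single point.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:gap}, $\ka\in(2m-1,2m)$ with $m=1$ or $m=2$. The map $\pi$ is weakly continuous on $V$, so it is continuous in the norm of $H$ on bounded subsets of $V$. Since $\cP_\ka$ is a cone and $\Omega$ lies in the unit sphere, Lemma~\ref{lem:inj} shows that $p\mapsto\pi p/|\pi p|$ is a continuous injection of $\Omega$ into $S^{m-1}$. As $\Omega$ is connected, this settles the case $m=1$.

Let $m=2$, and suppose that $\Omega$ has more than one point. Its image in $S^1$ then contains an open arc. Hence there is $p\in\Omega$ such that $\pi(\cP_\ka)$ contains a neighborhood of $\pi p$ in $\R^2$. If $\e$ is small, every $v$ as in Definition~\ref{def:KL} satisfies $\pi v=\pi q$ for some $q\in\cP_\ka$. By Lemma~\ref{lem:inj}, $p$ satisfies the gradient inequality with $\vp(s)=C\sqrt s$. Proposition~\ref{prop:crit} gives $\Omega=\{p\}$, a contradiction.
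\end{proof}

\section{Countability of frequencies}
We first show that a profile has finitely many free boundary points. These points then serve as finite-dimensional parameters.

\begin{lemma}\label{lem:zeros}
Let $0\ne p\in\cP_\ka$ and $R>0$. Then $\Gamma(p)\cap[-R,R]$ is finite.

Suppose in addition that $\ka\notin\Z$, and fix $\delta>0$. There are $k_0$ and a neighborhood of $p$ in $C^1_{\mathrm{loc}}(\overline{\R^2_+})$ with the following property. If $v\in K$ lies in this neighborhood and has a bounded $\ka$-residual vanishing in $\{y_2<\delta\}$, then $\Gamma(v)\cap[-R,R]$ has at most $k_0$ points.
\end{lemma}

\begin{proof}
We use the classical device of squaring the complex gradient. Let $\omega(y_2)$ solve $(\cL+\ka)\omega=0$ with $\omega(0)=1$ and $\omega'(0)=0$. Decrease $\delta$ so that $\omega>0$ on $[0,\delta]$. In the strip $\{0<y_2<\delta\}$, the function $\hat v=v/\omega$ solves an equation $\Delta\hat v+b\cdot\nabla\hat v=0$ with smooth $b$, and it satisfies the Signorini conditions. In particular, $\pa_1\hat v\,\pa_2\hat v=0$ on $\{y_2=0\}$.

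Thus $\Psi_v=(\pa_1\hat v-i\pa_2\hat v)^2$ is real on $\{y_2=0\}$. Its Schwarz reflection is continuous in $\{|y_2|<\delta\}$ and locally satisfies $|\bar\pa\Psi_v|\le C|\Psi_v|$. By the similarity principle \cite{Vek}, $\Psi_v$ is locally the product of a holomorphic function and a continuous nonvanishing one. So either $\Psi_v\equiv0$, or its zeros are isolated and have positive index. Every point of $\Gamma(v)$ is a zero of $\Psi_v$.

If $\Psi_p\equiv0$, then $\Gamma(p)$ is empty and $\pa_1p\equiv0$ by analyticity. The first assertion follows in either case. If $\ka\notin\Z$, then $\Psi_p\not\equiv0$ by \eqref{eq:1d}. Choose a rectangle in the strip that contains $[-R,R]$ and has no zero of $\Psi_p$ on its boundary. For $v$ close to $p$, the functions $\Psi_v$ and $\Psi_p$ have the same degree in this rectangle, and we take $k_0$ to be this degree.
\end{proof}

\begin{proposition}\label{prop:finite}
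For every $0\ne p\in\cP_\ka$, the set $\Gamma(p)$ is finite.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:zeros} and symmetry, it suffices to exclude points $e^{\tau_i}\in\Gamma(p)$ with $\tau_i\to\infty$. We apply Remark~\ref{rem:global} to $u_p$ at the center $(e_1,0)$. Along a subsequence, $w(\tau_i)$ converges in $C^1_{\mathrm{loc}}$ to a nonzero profile $q$ of some frequency. Since $w(\tau_i)$ and its gradient vanish at $y=0$, so do $q$ and $\nabla q$.

In these coordinates, the identity $x\cdot\nabla u_p+2t\pa_tu_p=\ka u_p$ reads $\pa_1U=e^{-\tau}(U'+\ka U)$. Equivalently,
\[
\pa_1w=e^{-\tau}\bigl((\ka-N)w-g\bigr).
\]
Evaluating this at the times $\tau_i+s_i$ from the proof of Theorem~\ref{thm:almgren}, we find $\pa_1q=0$. Then $q$ solves a linear second order ODE in $y_2$ with zero Cauchy data. Hence $q=0$, a contradiction.
\end{proof}

We now fix $\ka$. Let $\mathsf e_1,\dots,\mathsf e_d$ be an orthonormal basis of the span of the eigenfunctions of $W_0$ on $V$ with eigenvalue at most $\ka$. The form $W_\ka(v)+(\ka+1)\sum_j(v,\mathsf e_j)^2$ is coercive on $V$. We approximate $\sqrt{\ka+1}\,\mathsf e_j$ in $H$ by $\psi_j\in C_c^\infty(\R^2_+)$, supported away from $\{y_2=0\}$, and set $\Pi v=((v,\psi_j))_j\in\R^d$. For $\la$ in an open interval $I\ni\ka$, we then have
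\begin{equation}\label{eq:coercive}
W_\la(v)+|\Pi v|^2\ge c\|v\|_V^2.
\end{equation}
Thus the functionals
\[
J_{\xi,\la}(v)=W_\la(v)+|\Pi v-\xi|^2,\qquad\xi\in\R^d,\ \la\in I,
\]
are uniformly convex.

Let $\Delta_k=\{a\in\R^k:a_1<\dots<a_k\}$. A point $a\in\Delta_k$ divides $\R$ into $k+1$ intervals. A \emph{pattern} is a labelling of these intervals as Dirichlet or Neumann. For a fixed pattern, let $V_a$ be the space of $v\in V$ whose trace vanishes on the Dirichlet intervals, and define
\[
G(a,\xi,\la)=\min_{V_a}J_{\xi,\la}.
\]

\begin{lemma}\label{lem:G}
The function $G$ is real analytic on $\Delta_k\times\R^d\times I$. Suppose that $v$ minimizes $J_{\xi,\la}$ on $K$ and that $\Gamma(v)=\{a_1<\dots<a_k\}$. Label an interval as Dirichlet if $v$ vanishes on it. Then $v$ minimizes $J_{\xi,\la}$ on $V_a$, and $\nabla_aG(a,\xi,\la)=0$.
\end{lemma}

\begin{proof}
Given $a$, choose smooth cutoff functions $\chi_i$ equal to $1$ near $(a_i,0)$, with compact supports disjoint from each other and from those of the $\psi_j$. For $a'$ near $a$, the diffeomorphism
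\[
\Phi_{a'}(y)=y+\sum_i(a_i'-a_i)\chi_i(y)e_1
\]
identifies $V_{a'}$ with $V_a$. The pulled-back forms \eqref{eq:coercive} are coercive and depend analytically on $(a',\la)$. Hence $G$ is analytic.

The minimizer $v$ has a bounded residual, and $\pa_2v=0$ on the Neumann intervals. So the first variation of $J_{\xi,\la}$ at $v$ vanishes on compactly supported elements of $V_a$, and by density on all of $V_a$. Thus $v$ minimizes on $V_a$. The smooth function $a'\mapsto J_{\xi,\la}(v\circ\Phi_{a'}^{-1})$ has a minimum at $a$, because $v\circ\Phi_{a'}^{-1}\in K$. It also touches $G(\cdot,\xi,\la)$ from above at $a$. Therefore $\nabla_aG=0$.
\end{proof}

\begin{theorem}\label{thm:count}
The set $\{\la:\cP_\la\ne\{0\}\}$ is countable.
\end{theorem}

\begin{proof}
It suffices to consider $\la\in I$. For each $k$ and each pattern, let
\[
Z=\{(a,\xi,\la):\ \xi\ne0,\ \nabla_aG=0,\ \nabla_\xi G=0\}.
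\]
If $v$ is the minimizer on $V_a$, then $\nabla_\xi G=2(\xi-\Pi v)$ and $\pa_\la G=-\|v\|^2$. Hence $\pa_\la G\ne0$ on $Z$. Also $G=0$ on $Z$, since $G$ is a quadratic form in $\xi$. The real analytic set $Z$ is a countable union of connected analytic submanifolds. On each of them $0=dG=\pa_\la G\,d\la$, so $\la$ is constant.

Now let $0\ne p\in\cP_\la$ and $\xi=\Pi p$. By \eqref{eq:res} and convexity, $p$ minimizes $J_{\xi,\la}$ on $K$. Since $W_\la(p)=0$, \eqref{eq:coercive} gives $\xi\ne0$. By Proposition~\ref{prop:finite} and Lemma~\ref{lem:G}, $(a,\xi,\la)$ belongs to one of the countably many sets $Z$.
\end{proof}

\section{The gradient inequality}
In this section we fix $\ka\notin\Z$ and write $J_\xi=J_{\xi,\ka}$ and $G(a,\xi)=G(a,\xi,\ka)$. A degenerate free boundary point may split into several points under a small perturbation. We therefore need to control $G$ up to the collisions of the $a_i$, where it is in general not analytic. The nested clusters below are those of the Fulton--MacPherson compactification \cite{FM}.

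\begin{proposition}\label{prop:def}
For every $k$, every pattern and every $R>0$, the function $G$ is definable on $(\Delta_k\cap[-R,R]^k)\times\R^d$.
\end{proposition}

\begin{proof}
\emph{Step 1. Clusters.} Let $\Theta(a)$ be the vector formed by all $a_l$ and all ratios $(a_l-a_i)/(a_j-a_i)$ with $i\le l\le j$ and $i<j$. This map is semialgebraic and bounded on $\Delta_k\cap[-R,R]^k$. By compactness, it is enough to fix $\Theta^*$ in the closure of its image and to prove definability when $\Theta(a)$ lies in a small box around $\Theta^*$. All limits below are taken as $\Theta(a)\to\Theta^*$.

We construct a finite tree. Each node $\mathcal C$ is a set of consecutive indices, with a center $c_{\mathcal C}$ and a scale $d_{\mathcal C}$. The root is $\{1,\dots,k\}$, with center $0$ and scale $1$. Any other node $\{i,\dots,j\}$ has center $a_i$ and scale $a_j-a_i$. The positions
\[
b_l^{\mathcal C}=(a_l-c_{\mathcal C})/d_{\mathcal C},\qquad l\in\mathcal C,
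\]
are components of $\Theta$, so they have limits. The children of $\mathcal C$ are the maximal groups of at least two indices with the same limit position. For a node other than the root, both $0$ and $1$ are limit positions. Its children are thus proper subsets, and the construction terminates. If $\mathcal C'$ is a child of $\mathcal C$, then $d_{\mathcal C'}/d_{\mathcal C}\to0$.

\medskip\noindent\emph{Step 2. Decomposition of the half-plane.} We identify $\R^2$ with $\mathbb C$. Fix $\delta>0$ so small that distinct limit positions of each node are more than $6\delta$ apart, and the $\psi_j$ vanish in $\{y_2<4\delta\}$. To each child $\mathcal C'$ of a node $\mathcal C$ we associate the \emph{neck}
\[
\{y\in\R^2_+:\ d_{\mathcal C'}/\delta<|y-c_{\mathcal C'}|<\delta d_{\mathcal C}\}.
\]
The ratio of its radii is $\rho=d_{\mathcal C'}/(\delta^2d_{\mathcal C})\to0$. Its closure contains no point $a_l$, so each of its two flat sides carries a single label.

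Removing the necks leaves one piece $P_{\mathcal C}$ for each node. In the coordinate $z=(y-c_{\mathcal C})/d_{\mathcal C}$, it is the half-disc of radius $1/\delta$ (the half-plane, for the root), with a half-disc of radius $\delta$ removed for each child. The centers of the removed half-discs, and the remaining points $b_l^{\mathcal C}$, converge to distinct limits. We pull $P_{\mathcal C}$ back to the limit piece by a map as in Lemma~\ref{lem:G}. We choose the cutoff functions equal to $1$ within distance $2\delta$ of the limit positions and supported within distance $3\delta$. The map is then a translation near each boundary arc.

\medskip\noindent\emph{Step 3. An analytic family of operators.} We use the unknown $\tilde v$ and the expression \eqref{eq:conj}. Let $X$ be the direct sum, over the limit pieces, of the spaces of $H^1$ functions that vanish on the Dirichlet intervals. On the root piece we also require $|y|\tilde v\in L^2$. The Hilbert space $X$ is independent of $a$ and embeds compactly in $L^2$. The map $\Pi$ involves only the root piece and is a fixed bounded operator on $X$.

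Given $\mathbf v\in X$, we transport it to the pieces $P_{\mathcal C}$ and extend it to each neck by minimizing \eqref{eq:conj} with the given traces on the two arcs. This produces some $v\in V_a$, and we define a self-adjoint operator $T$ on $X$ by
\[
\langle T\mathbf v,\mathbf v\rangle=W_\ka(v)+|\Pi v|^2.
\]
For each $a$, the operator $T$ is invertible by \eqref{eq:coercive}, and
\begin{equation}\label{eq:GT}
G(a,\xi)=|\xi|^2-\langle T^{-1}\Pi^*\xi,\Pi^*\xi\rangle.
\end{equation}

The Dirichlet integral is scale invariant and the potential in \eqref{eq:conj} is a polynomial. Hence the contribution of $P_{\mathcal C}$ to $T$ is analytic in $(b_l^{\mathcal C},c_{\mathcal C},d_{\mathcal C})$, up to and including their limit values. A neck with center $c$ and outer radius $r\le\delta$ becomes, under $y=c+rz$, the half-annulus of Appendix~\ref{app}, with
\[
4Q(z)=r^2\bigl(|c+rz|^2/4-1-\ka\bigr).
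\]
The coefficients of $Q$ are polynomials in $(c,r)$ of size $O(\delta^2)$. If $\delta$ was chosen small enough, Lemma~\ref{lem:neck} shows that the contribution of the neck is analytic in $c$, $r$, $\sqrt\rho$, $\rho\log\rho$ and $1/\log\rho$.

Collect all these parameters in a vector $\vartheta(a)$. The map $\vartheta$ is definable and has a limit $\vartheta^*$. We have shown that $T=\mathcal T(\vartheta(a))$, where $\mathcal T$ is an analytic family of bounded self-adjoint operators defined in a full neighborhood of $\vartheta^*$.

\medskip\noindent\emph{Step 4. Inversion.} By \eqref{eq:necklow} and the uniform ellipticity on the pieces,
\[
\langle T\mathbf v,\mathbf v\rangle\ge c\|\mathbf v\|_X^2-C\|\mathbf v\|_{L^2}^2,
\]
uniformly in $a$. This inequality passes to $\mathcal T(\vartheta^*)$, which is therefore Fredholm. Let $P$ be the orthogonal projection on its kernel. Then $S=(\mathcal T+P)^{-1}$ is analytic near $\vartheta^*$. Whenever $\mathcal T$ is invertible, so is $\mathrm{Id}-PSP$ on the finite-dimensional range of $P$, and
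\[
\mathcal T^{-1}=S+SP(\mathrm{Id}-PSP)^{-1}PS.
\]
By Cramer's rule, the coefficients of the quadratic form \eqref{eq:GT} are quotients of analytic functions near $\vartheta^*$, evaluated at $\vartheta(a)$, with denominators that do not vanish there. They are definable once the box around $\Theta^*$ is small.
\end{proof}

\begin{theorem}\label{thm:KL}
Let $\ka\notin\Z$ and $p\in\cP_\ka$ with $\|p\|=1$. If $u_p$ is regular at the final time, then $p$ satisfies the gradient inequality.
\end{theorem}

\begin{proof}
Let $v_\xi$ be the minimizer of $J_\xi$ on $K$, and set $F(\xi)=J_\xi(v_\xi)$. By uniform convexity, $\xi\mapsto v_\xi$ is Lipschitz into $V$, and $F$ is $C^1$ with $\nabla F(\xi)=2(\xi-\Pi v_\xi)$. The function $v_\xi$ has the $\ka$-residual $\sum_j(\xi-\Pi v_\xi)_j\psi_j$. For $\xi_0=\Pi p$ we have $v_{\xi_0}=p$ and $F(\xi_0)=0$. By Theorem~\ref{thm:reg}, $v_\xi\to p$ in $C^1_{\mathrm{loc}}(\overline{\R^2_+})$ as $\xi\to\xi_0$.

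\medskip\noindent\emph{Step 1.} We claim that there are $R$ and $k_0$ such that, for $\xi$ near $\xi_0$, the set $\Gamma(v_\xi)$ lies in $(-R,R)$ and has at most $k_0$ points.

For small $\delta>0$, the function $u_{v_\xi}$ solves the Signorini problem with zero right-hand side in $\{|x\mp e_1|<\delta,\ -\delta^2<t<0\}$. By Lemma~\ref{lem:growth}, $u_{v_\xi}\to u_p$ uniformly in these two sets. By Theorem~\ref{thm:reg}, the gradients converge uniformly in smaller cylinders, up to $t=0$. Since $u_p$ is regular at the final time, there is $t_1<0$ such that
\[
|u_{v_\xi}|+|\pa_2u_{v_\xi}|>0\quad\text{at }(\pm e_1,t),\quad t_1\le t<0,
\]
for all $\xi$ near $\xi_0$. Hence $\Gamma(v_\xi)\subset(-R,R)$ with $R=(-2t_1)^{-1/2}$. Lemma~\ref{lem:zeros} provides $k_0$.

\medskip\noindent\emph{Step 2.} We show that $F$ is definable on a small ball $B$ around $\xi_0$. By Step~1 and Lemma~\ref{lem:G}, the graph of $F|_B$ is contained in
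\[
Y=\bigcup\bigl\{(\xi,G(a,\xi)):\ \xi\in B,\ a\in\Delta_k\cap(-R,R)^k,\ \nabla_aG(a,\xi)=0\bigr\},
\]
where the union is over $0\le k\le k_0$ and all patterns. The set $Y$ is definable by Proposition~\ref{prop:def}. Each fiber of $Y$ over $B$ is a definable subset of $\R$ and has measure zero by Sard's theorem, so it is finite. By cell decomposition, $B$ is a finite union of connected definable cells, over each of which $Y$ consists of finitely many disjoint graphs of continuous definable functions. On each cell, the continuous function $F$ coincides with one of them. Thus $F|_B$ is definable.

\medskip\noindent\emph{Step 3.} Let $v$ and $\tilde g$ be as in Definition~\ref{def:KL}, with $\e$ small, and put $\xi=\Pi v\in B$ and $W=W_\ka(v)=J_\xi(v)$. Expanding $J_\xi$ at $v$ and using \eqref{eq:res} and \eqref{eq:coercive}, we obtain
\[
W\ge F(\xi)\ge W+2(\tilde g,v_\xi-v)+c\|v_\xi-v\|_V^2.
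\]
Hence $\|v_\xi-v\|_V\le C\|\tilde g\|$, and therefore
\[
|\nabla F(\xi)|\le C\|\tilde g\|,\qquad F(\xi)\le W\le F(\xi)+C\|\tilde g\|^2.
\]
Let $\vp_0$ be given by Theorem~\ref{thm:kur} for $F|_B$. If $F(\xi)\ge W/2$, then $1\le C\vp_0'(W/2)\|\tilde g\|$. Otherwise $W\le2C\|\tilde g\|^2$. In both cases the gradient inequality holds with $\vp(s)=C'(\vp_0(s/2)+\sqrt s)$.
\end{proof}

\section{Size of the exceptional set}
A time-independent homogeneous solution has the form $r^\ka(A\cos\ka\theta+B\sin\ka\theta)$. Its Cauchy data cannot vanish on either ray of the thin space, so it is regular at the final time. Theorem~\ref{main:exc} is thus a consequence of Theorem~\ref{main:reg} and the following dimension reduction argument.

\begin{proposition}\label{prop:static}
Let $u$ solve \eqref{eq:sig}. There are at most countably many points of finite order and non-integer frequency at which no blowup is time-independent.
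\end{proposition}

\begin{proof}
Suppose that there are uncountably many. At each such point $z$, \eqref{eq:log} and \eqref{eq:almgren} give
\begin{equation}\label{eq:unif}
(\log\|U_z\|)'\le-\ka+e^{-\tau}\quad\text{for }\tau\ge\tau_1.
\end{equation}
We may take $\tau_1$ to be an integer and choose the cutoff function, up to translation, from a countable family. By Theorem~\ref{thm:count}, there is an uncountable set $\mathcal E$ of these points with the same $\ka$, $\tau_1$ and cutoff function.

There are $z_0\in\mathcal E$ and points $z_i\in\mathcal E\setminus\{z_0\}$ with $z_i\to z_0$ and $t_i\le t_0$. Indeed, consider the points of $\mathcal E$ that have no other point of $\mathcal E$ within distance $1/j$ at an earlier or equal time. They are $1/j$-separated, so there are finitely many for each $j$.

Let $r_i=\|z_i-z_0\|$. Along a subsequence, $u_{z_0,r_i}\to u_p$ and
\[
\bigl((x_i-x_0)/r_i,\ (t_i-t_0)/r_i^2\bigr)\to\bar z=(\bar x_1e_1,\bar t),\qquad\|\bar z\|=1,\quad\bar t\le0.
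\]
Let $\bar U$ and $\bar N$ be the functions of Remark~\ref{rem:global} for $u_p$ at the center $\bar z$. By \eqref{eq:poly} and dominated convergence,
\[
\frac{\|U_{z_i}(s-\log r_i)\|}{\|U_{z_0}(-\log r_i)\|}\to\|\bar U(s)\|\quad\text{for every }s\in\R.
\]
Then \eqref{eq:unif} shows that $e^{\ka s}\|\bar U(s)\|$ is nonincreasing, that is, $\bar N\ge\ka$. On the other hand, $\bar N$ is nonincreasing and $\|\bar U(s)\|\le Ce^{-\ka s}$ for $s\le0$. Hence $\bar N\equiv\ka$, and by \eqref{eq:almgren} the function $u_p$ is $\ka$-homogeneous about $\bar z$ in $\{t<\bar t\}$.

Subtracting the Euler identities at $0$ and at $\bar z$, we get $\bar x_1\pa_1u_p+2\bar t\,\pa_tu_p=0$ in $\{t<\bar t\}$. The two terms have different degrees of homogeneity about the origin, so each vanishes identically in $\{t<0\}$. If $\bar t=0$, then $\pa_1p\equiv0$, which contradicts \eqref{eq:1d}. If $\bar t<0$, then $u_p$ is time-independent, which contradicts $z_0\in\mathcal E$.
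\end{proof}

\appendix
\section{The energy of a neck}\label{app}
Let $A_\rho=\{z=re^{i\theta}:\rho<r<1,\ 0<\theta<\pi\}$, and label each of the sides $\theta=0$ and $\theta=\pi$ as Dirichlet or Neumann. The corresponding angular eigenfunctions are $\mathsf t(k\theta)$, $k\in\Sigma$. Here $\mathsf t=\cos$ if the side $\theta=0$ is Neumann, and $\mathsf t=\sin$ otherwise. The set $\Sigma$ is $\{0,1,2,\dots\}$ for two Neumann sides, $\{1,2,\dots\}$ for two Dirichlet sides, and $\{\frac12,\frac32,\dots\}$ in the mixed cases.

Let $\mathfrak h^{\pm}$ be the space of series $\sum_{k\in\Sigma}\alpha_k\mathsf t(k\theta)$ with $\sum(1+k)^{\pm1}\alpha_k^2<\infty$. By separation of variables, $\mathfrak h^+$ is the space of traces, on either arc, of the $H^1$ functions that vanish on the Dirichlet sides. For $q\in\R^3$ and $\eta=(\eta_1,\eta_2)\in\mathfrak h^+\times\mathfrak h^+$, we set
\[
Q=q_0+q_1(z+\bar z)+q_2z\bar z,\qquad\mathcal N_{q,\rho}(\eta)=\min\int_{A_\rho}|\nabla v|^2+4Qv^2.
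\]
The minimum is over all such functions $v$ with traces $\eta_1$ on $\{r=1\}$ and $\eta_2$ on $\{r=\rho\}$.

\begin{lemma}\label{lem:neck}
For small $|q|$ and $\rho$ the minimizer exists and is unique, and
\begin{equation}\label{eq:necklow}
\mathcal N_{q,\rho}(\eta)\ge-C\|\eta_1\|_{L^2}^2.
\end{equation}
There is an analytic map $\mathcal M$, from a neighborhood of $0$ in $\R^6$ to the bounded quadratic forms on $\mathfrak h^+\times\mathfrak h^+$, such that
\[
\mathcal N_{q,\rho}=\mathcal M\bigl(q,\sqrt\rho,\rho\log\rho,1/\log\rho\bigr).
\]
\end{lemma}

\begin{proof}
Integration along rays gives $\int_{A_\rho}v^2\le C\int_{A_\rho}|\nabla v|^2+C\|\eta_1\|^2_{L^2}$, with $C$ independent of $\rho$. This proves the first assertion. The minimizer is the unique $H^1$ solution of $\pa\bar\pa v=Qv$ with the given boundary conditions, and we construct it as a series.

\medskip\noindent\emph{Step 1.} Let $L=\log|z|^2$. For integers $b\ge1$, define a right inverse $\mathcal I$ of $\pa\bar\pa$ by
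\begin{align*}
\mathcal I(z^{a-1}\bar z^{b-1})&=\frac{z^a\bar z^b}{ab},&&a\in\tfrac12\Z\setminus\{0\},\\
\mathcal I(z^{-1}\bar z^{b-1})&=\frac{\bar z^bL}b,\\
\mathcal I(z^{a-1}\bar z^{b-1}L)&=z^a\bar z^b\Bigl(\frac L{ab}-\frac{a+b}{a^2b^2}\Bigr),&&a=1,2,\dots.
\end{align*}
The span of the monomials on the left is invariant under $\mathcal I$ and under multiplication by $Q$. We can therefore set
\[
\phi_k=\sum_{n\ge0}(\mathcal IQ)^nz^k\quad(k\in\tfrac12\Z),\qquad\phi_{\log}=\sum_{n\ge0}(\mathcal IQ)^nL.
\]
In each formula for $\mathcal I$, the absolute values of the coefficients add up to at most $3$, and $Q$ has four monomials. Hence, for $n\ge1$, the $n$-th term is a real linear combination of
\begin{equation}\label{eq:mono}
q^\mu z^{k+i}\bar z^jL^\epsilon,\qquad|\mu|=n,\quad n\le i,j\le2n,\quad\epsilon\in\{0,1\},
\end{equation}
with coefficients bounded by $12^n$, uniformly in $k$. For $\phi_{\log}$ we read $k=0$ here. For small $|q|$, the series thus converge smoothly on $\overline{A_\rho}$ to solutions of $\pa\bar\pa\phi=Q\phi$.

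Write $\phi^*=\Re\phi$ if $\mathsf t=\cos$, and $\phi^*=\Im\phi$ if $\mathsf t=\sin$. The monomial \eqref{eq:mono} then contributes the angular factor $\mathsf t((k+i-j)\theta)$, which satisfies the conditions on both sides when $|k|\in\Sigma$.

\medskip\noindent\emph{Step 2.} For $\alpha,\beta\in\mathfrak h^+$, consider
\[
v=\sum_{k\in\Sigma}\alpha_k\phi_k^*+\sum_{0<k\in\Sigma}\beta_k\rho^k\phi_{-k}^*+\beta_0\frac{\phi_{\log}^*}{2\log\rho},
\]
where $\alpha_0=\beta_0=0$ if $0\notin\Sigma$. We group the terms according to $(\mu,i,j,\epsilon)$. Each group is the real or imaginary part of $q^\mu z^i\bar z^jL^\epsilon$ times a holomorphic function. For fixed $\rho$, the $H^1(A_\rho)$ norm of that function is at most $C12^n(\|\alpha\|_{\mathfrak h^+}+\|\beta\|_{\mathfrak h^+})$. So the series converges in $H^1(A_\rho)$ to a solution.

Let $\mathcal A(\alpha,\beta)\in\mathfrak h^+\times\mathfrak h^+$ and $\mathcal B(\alpha,\beta)\in\mathfrak h^-\times\mathfrak h^-$ be the traces of $v$ and of $r\pa_rv$ on the two arcs. Apart from $q^\mu$ and factors depending on $\rho$, each group acts as a diagonal multiplier followed by a shift of frequencies by $i-j$. The multiplier is bounded by $12^n$ for $\mathcal A$, and by $C12^n(1+|k|+n)$ for $\mathcal B$. The shift has norm at most $C(1+n)$, and the number of groups with $|\mu|=n$ is polynomial in $n$.

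The dependence on $\rho$ enters only through the following factors:
\begin{enumerate}[label=$\circ$]
\item the diagonal operator $(\rho^k)_{k\in\Sigma}$, which is a convergent power series in $\sqrt\rho$;
\item on the inner arc, $\rho^{i+j}$ and, for $n\ge1$, $\rho^{i+j}\log\rho=\rho^{i+j-1}(\rho\log\rho)$;
\item the factor $1/\log\rho$ in the last term of $v$, whose leading part $L/(2\log\rho)$ equals $0$ on the outer arc and $1$ on the inner one.
\end{enumerate}
Consequently, $\mathcal A$ and $\mathcal B$ are norm convergent power series in $(q,\sqrt\rho,\rho\log\rho,1/\log\rho)$ near $0\in\R^6$. At the origin,
\[
\mathcal A(\alpha,\beta)=\Bigl(\sum_k\alpha_k\mathsf t(k\theta),\ \alpha_0+\beta_0+\sum_{k>0}\beta_k\mathsf t(-k\theta)\Bigr),
\]
which is invertible. Hence $\mathcal B\mathcal A^{-1}$ is analytic near $0$. If $\mathcal B\mathcal A^{-1}\eta=(\nu_1,\nu_2)$, Green's formula gives
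\[
\mathcal N_{q,\rho}(\eta)=\int_0^\pi(\eta_1\nu_1-\eta_2\nu_2)\,d\theta,
\]
first for finite sequences $\alpha,\beta$, and then by continuity. This defines $\mathcal M$.
\end{proof}

\begin{thebibliography}{DGPT17}

\bibitem[AA81]{AA} W.~K. Allard and F.~J. Almgren, Jr., \emph{On the radial behavior of minimal surfaces and the uniqueness of their tangent cones}, Ann. of Math. (2) \textbf{113} (1981), 215--265.

\bibitem[AU96]{AU} A.~Arkhipova and N.~Uraltseva, \emph{Sharp estimates for solutions of a parabolic Signorini problem}, Math. Nachr. \textbf{177} (1996), 11--29.

\bibitem[Bre73]{Bre} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem[CCT26]{CCT} M.~Carducci, R.~Colombo, and C.~Torres-Latorre, \emph{The singular set in the thin Stefan problem}, arXiv:2610.10751.

\bibitem[CS21]{CS} O.~Chodosh and F.~Schulze, \emph{Uniqueness of asymptotically conical tangent flows}, Duke Math. J. \textbf{170} (2021), 3601--3657.

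\bibitem[Col25]{Col} G.~Colombo, \emph{Generic regularity in time for solutions of the Stefan problem in $4+1$ dimensions}, arXiv:2504.11876.

\bibitem[CSV20]{CSV20} M.~Colombo, L.~Spolaor, and B.~Velichkov, \emph{On the asymptotic behavior of the solutions to parabolic variational inequalities}, J. Reine Angew. Math. \textbf{768} (2020), 149--182.

\bibitem[CSV21]{CSV21} M.~Colombo, L.~Spolaor, and B.~Velichkov, \emph{Almost everywhere uniqueness of blow-up limits for the lower dimensional obstacle problem}, Interfaces Free Bound. \textbf{23} (2021), 159--167.

\bibitem[DGPT17]{DGPT} D.~Danielli, N.~Garofalo, A.~Petrosyan, and T.~To, \emph{Optimal regularity and the free boundary in the parabolic Signorini problem}, Mem. Amer. Math. Soc. \textbf{249} (2017), no.~1181.

\bibitem[Dri98]{vdD} L.~van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

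\bibitem[DM94]{DM} L.~van den Dries and C.~Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. \textbf{85} (1994), 19--56.

\bibitem[FS25]{FS} F.~Franceschini and O.~Savin, \emph{Solutions to the thin obstacle problem with non-2D frequency}, arXiv:2504.16486.

\bibitem[FM94]{FM} W.~Fulton and R.~MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. (2) \textbf{139} (1994), 183--225.

\bibitem[HR92]{HR} J.~K. Hale and G.~Raugel, \emph{Convergence in gradient-like systems with applications to PDE}, Z. Angew. Math. Phys. \textbf{43} (1992), 63--124.

\bibitem[JP24]{JP} S.~Jeon and A.~Petrosyan, \emph{Free boundary regularity for almost minimizers of the parabolic Signorini problem}, arXiv:2411.06092.

\bibitem[Kur98]{Kur} K.~Kurdyka, \emph{On gradients of functions definable in o-minimal structures}, Ann. Inst. Fourier \textbf{48} (1998), 769--783.

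\bibitem[Poo96]{Poon} C.-C. Poon, \emph{Unique continuation for parabolic equations}, Comm. Partial Differential Equations \textbf{21} (1996), 521--539.

\bibitem[SY22]{SY} O.~Savin and H.~Yu, \emph{Half-space solutions with $7/2$ frequency in the thin obstacle problem}, Arch. Ration. Mech. Anal. \textbf{246} (2022), 397--474.

\bibitem[Shi20]{Shi} W.~Shi, \emph{An epiperimetric inequality approach to the parabolic Signorini problem}, Discrete Contin. Dyn. Syst. \textbf{40} (2020), 1813--1846.

\bibitem[Sim83]{Sim} L.~Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. (2) \textbf{118} (1983), 525--571.

\bibitem[TW24]{TW} C.~H. Taubes and Y.~Wu, \emph{Topological aspects of $\Z/2\Z$ eigenfunctions for the Laplacian on $S^2$}, J. Differential Geom. \textbf{128} (2024).

\bibitem[Vek62]{Vek} I.~N. Vekua, \emph{Generalized analytic functions}, Pergamon Press, 1962.

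\end{thebibliography}
\end{document}
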